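\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Dol}{\mathrm{Dol}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\KS}{\mathrm{KS}}
\newcommand{\GM}{\mathrm{GM}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Def}{Def}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
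\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Variations of nonabelian Hodge structure are harmonic]{Variations of nonabelian Hodge structure are nonlinear harmonic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Li and Sheng showed that the variation of nonabelian Hodge structure of a family of curves is a nonlinear harmonic bundle on the smooth irreducible locus, when the group is semisimple or $\CC^*$. They expected the same for all reductive groups and all smooth projective morphisms. We prove this on the whole smooth locus and on every singular stratum of the moduli space, with no irreducibility assumption. The result holds more generally for polarized families of compact K\"ahler manifolds, and we show that it fails without a polarization.
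\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The cohomology of a smooth projective family $f:X\to S$ carries the Gauss--Manin connection, its Hodge graded carries the Kodaira--Spencer Higgs field, and the Hodge metric is a harmonic metric relating the two. Simpson \cite{Sim94b,Sim97} introduced the nonabelian counterpart of the first object. It is the relative de Rham moduli space $M_{\dR}(X/S,G)$ of a reductive group $G$, with its Gauss--Manin connection $\nabla_{\GM}$. The associated graded is the relative Dolbeault moduli space $M_{\Dol}(X/S,G)$, with the nonabelian Kodaira--Spencer map $\theta_{\KS}$ \cite{Che12,FS25}.

Li and Sheng \cite[\S6]{LS26a} proposed a counterpart of the harmonic metric, through their twisted Simpson mechanism and the resulting notion of nonlinear harmonic bundle. They proved that $(\nabla_{\GM},\theta_{\KS})$ is such a bundle under three restrictions: the fibers of $f$ are curves of genus at least two, $G$ is semisimple or $\CC^*$, and one keeps only the smooth locus of the moduli space of irreducible objects. In \cite[\S6.4]{LS26a} they expect the result for every reductive group and every smooth projective morphism, either on the smooth locus or with suitable singularities. The purpose of this paper is to remove all three restrictions.

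We recall the mechanism in the form that we need. Let $p:\cW\to S$ be a smooth fiber bundle over a complex manifold, with two structures $\cW_{\dR}$ and $\cW_{\Dol}$ of holomorphic fibration. Denote their vertical complex structures by $J$ and $I$ respectively. Let $\nabla$ be a flat holomorphic connection on $\cW_{\dR}$, and write $\nabla_v$ for the horizontal lift of $v$. Let $\theta$ be a Higgs field on $\cW_{\Dol}$, that is, a holomorphic section of $p^*\Omega_S\otimes T_{\cW_{\Dol}/S}$ with $[\theta,\theta]=0$. Suppose that $IJ=-JI$, and set
\[
\beta:=(1+JI)/\sqrt2 .
\]
This is a twisting map, which means that $\beta J=I\beta$.

\begin{definition}\label{def:harmonic}
A fiberwise Riemannian metric $g$, K\"ahler for $I$ and for $J$, is \emph{$\beta$-twisted harmonic} if the following conditions hold.
\begin{enumerate}[label=(H\arabic*)]
\item For every $v\in T^{1,0}S$, the vector $\nabla_{\bar v}-\I J\overline{\theta(v)}$ has type $(0,1)$ on $\cW_{\Dol}$.
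\item The real connection whose $(1,0)$-part is $v\mapsto\nabla_v-2\sqrt2\,\beta^{-1}\theta(v)$ preserves the fiberwise form $\omega_J=g(J\cdot,\cdot)$.
\end{enumerate}
\end{definition}

These are the two equations of \cite[\S6.1]{LS26a} for $J^A=J$ and $J^B=I$, with both reference $\dbar$-operators induced by $\nabla$. Here $|J-I|_g=\sqrt2$. When they hold, $(\cW_{\dR},\nabla;\cW_{\Dol},\theta)$ is a nonlinear harmonic bundle in the sense of \cite[\S6.4]{LS26a}.

\begin{definition}
A \emph{polarized family} is a proper holomorphic submersion $f:X\to S$ with connected base and connected fibers of dimension $n\geq1$, together with a smooth family of K\"ahler forms $\omega_s$ on the fibers whose classes form a flat section of $R^2f_*\RR$.
\end{definition}

Let $G$ be a complex reductive algebraic group. The character varieties $M=\Hom(\pi_1X_s,G)\git G$ parametrize all reductive representations. They form a locally constant family $M_{\B}(X/S,G)\to S$, whose flat connection is $\nabla_{\GM}$. Let $M^0=M_{\mathrm{red}}$, and let $M^{\nu+1}$ be the reduced singular locus of $M^\nu$. The \emph{strata} $W_\nu:=M^\nu\setminus M^{\nu+1}$ are smooth and partition $M$. They form flat holomorphic bundles $\cW_\nu\to S$, and $\cW_0$ is the smooth locus. We denote by $E$ the function on $M_{\B}(X/S,G)$ given by the energy of a harmonic metric.

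\begin{theorem}[Theorem \ref{thm:main}]\label{thm:introA}
Let $f$ be a polarized family and $G$ a complex reductive group. For every $\nu$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item $E$ is real analytic on $\cW_\nu$. On each fiber it is a K\"ahler potential for a hyperk\"ahler metric $g$, the Hitchin metric.
\item $\cW_\nu$ has a natural Dolbeault complex structure, for which the nonabelian Kodaira--Spencer map is a Higgs field.
\item $g$ is $\beta$-twisted harmonic, and the connection in \textup{(H2)} is the one defined by the closed form $\I\partial\dbar E$.
\end{enumerate}
Thus $M_{\B}(X/S,G)$ is a finite disjoint union of nonlinear harmonic bundles.
\end{theorem}

For projective families the Dolbeault structure in (ii) is Simpson's. This gives the statement expected by Li and Sheng.

\begin{theorem}[Theorem \ref{thm:projective}]\label{thm:introB}
Let $f:X\to S$ be a smooth projective morphism with connected fibers over a smooth variety, and let $G$ be connected reductive. The nonabelian Hodge correspondence restricts to a real analytic isomorphism from each fiberwise stratum of $M_{\dR}(X/S,G)$ to the corresponding stratum of $M_{\Dol}(X/S,G)$. On each stratum, and in particular on the whole smooth locus, $(\nabla_{\GM},\theta_{\KS})$ is a nonlinear harmonic bundle.
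\end{theorem}

The polarization cannot be omitted from Theorem \ref{thm:introA}, even if the metric and the twisting map are allowed to be arbitrary.

\begin{proposition}[Proposition \ref{prop:tori}]
For the universal family of complex tori of dimension $n\geq2$ and $G=\CC^*$, no fiberwise metric and twisting map relate $\nabla_{\GM}$ to $\theta_{\KS}$ over any nonempty open subset of the base.
\end{proposition}

Let us describe the proof. We first consider a submanifold of $M$ along which the centralizer of the representation is constant. There the harmonic metrics vary smoothly. One formula for the differential of the circle action shows that the tangent spaces of such a piece of a stratum are quaternionic and contain the Kodaira--Spencer directions. The polarization then makes $\theta$ the Hamiltonian vector field of a horizontal derivative of $E$.

The main difficulty is that the centralizer may jump at smooth points of a stratum, and the implicit function theorem does not apply there. We show that the jumps occur in complex codimension at least two. Away from them, $E$ solves a complex Monge--Amp\`ere equation on the fibers, and its complex Hessian is bounded below, hence also above. This gives regularity along the fibers. A second elliptic equation, in the base directions, gives joint regularity.

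\begin{remark}
For curves, the joint moduli space was constructed by Collier, Toulisse and Wentworth \cite{CTW25}, on whose work the semisimple case of \cite{LS26a} rests. Hitchin \cite{Hit26} recovered its complex structure from the energy and the circle action. The proof of Proposition \ref{prop:higgs} adapts his argument. For a fixed K\"ahler manifold, the hyperk\"ahler structure on the smooth stable locus is due to Fujiki \cite{Fuj91}.

For curves and $\GL(r,\CC)$, (H1) is essentially due to Hu, Sun and Zuo \cite{HSZ25}. Hu, Sun, Yang and Zuo \cite{HSYZ26} treat stable Higgs bundles in any relative dimension. They prove real analyticity of the relative correspondence and relate the non-holomorphicity of isomonodromic deformations to the Kodaira--Spencer map. We therefore do not claim (H1) or real analyticity as new on that locus. See also \cite{AR26} for smooth families of harmonic metrics. The sequel \cite{LS26b} concerns sections and morphisms for the untwisted mechanism. To our knowledge, the harmonicity statement is new beyond the cases in \cite{LS26a}, as are the regularity across jumps of the centralizer and the counterexample.
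\end{remark}

\section{Preliminaries}\label{sec:prelim}
Sections \ref{sec:prelim}--\ref{sec:reg} are local on the base. We take $S$ to be a ball, with complex structure $J_S$. We choose a smooth trivialization $X\cong F\times S$ in which each $\{x\}\times S$ is a complex submanifold \cite[Prop.~9.5]{Voi02}. Let $j_s$ be the complex structure of $X_s$, let $\Gamma=\pi_1F$, and let $M=\Hom(\Gamma,G)\git G$. Then $M_{\B}(X/S,G)=S\times M$, and $\nabla=\nabla_{\GM}$ is the product connection.

Near any $s_0$ we have $T^{0,1}X_s=\{\bar e+\mu(s)\bar e:\bar e\in T^{0,1}X_{s_0}\}$, where $\mu(s)\in A^{0,1}(T^{1,0}X_{s_0})$ is holomorphic in $s$. For a real tangent vector $v$ at $s_0$, set $\mu_v=\D\mu(v)$. With a dot denoting the derivative along $v$,
\begin{equation}\label{eq:mu}
\dbar\mu_v=0,\qquad \mu_{J_Sv}=\I\mu_v,\qquad \dot\jmath=-2\I\mu_v+2\I\bar\mu_v,\qquad \dot\omega\text{ is exact}.
\end{equation}
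We fix the sign of the Kodaira--Spencer class by taking $\mu_v$ as its representative.

\subsection{Harmonic metrics}
Embed $G$ in $\GL(r,\CC)$ so that it is stable under the conjugate transpose $x\mapsto x^*$. A metric on a principal $G$-bundle is a reduction to $G\cap\mathrm U(r)$. Let $\cA^\bullet$ be the forms on $F$ with values in the adjoint bundle, with $(\alpha\otimes x)^*=\bar\alpha\otimes x^*$. A metric splits a flat connection as $D=\D_A+\Psi$, where $A$ is unitary and $\Psi^*=\Psi$. It is harmonic on $X_s$ if $D^*\Psi=0$.

We use the following results of Corlette \cite{Cor88} and Simpson \cite[\S\S1--2]{Sim92}. A harmonic metric exists if and only if the monodromy $\rho$ is reductive. It minimizes $\|\Psi\|_{L^2}^2$ and is unique up to an automorphism of the flat bundle. We set $E(s,[\rho])=\|\Psi\|_{L^2}^2$. The Higgs field $\phi=\Psi^{1,0}$ satisfies
\begin{equation}\label{eq:higgs}
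F_A^{0,2}=0,\qquad \D_A\phi=0,\qquad [\phi,\phi]=0.
\end{equation}
The operators $D''=\dbar_A+\ad\phi$ and $D'=\partial_A+\ad\phi^*$ satisfy the K\"ahler identities. Hence $D$, $D'$ and $D''$ have the same harmonic forms. Let $\cH\subset\cA^1$ be the space of harmonic one-forms, and let $h$ be the orthogonal projection onto it. The spaces $\cH$, $D'\cA^0$ and $D''\cA^0$ are mutually orthogonal.

Let $g$ be the real part of the $L^2$ product on $\cA^1$. Define real linear operators
\[
Ja=\I a,\qquad Ia=a^*\circ j,\qquad K=IJ,\qquad L=\tfrac12(1+K),
\]
and the forms $\omega_I=g(I\cdot,\cdot)$, $\omega_J=g(J\cdot,\cdot)$, $\omega_K=g(K\cdot,\cdot)$ and
\[
\Omega(a,a')=\int_F\tr(a\wedge a')\wedge\frac{\omega^{n-1}}{(n-1)!}.
\]

\begin{lemma}\label{lem:linear}
\begin{enumerate}[label=(\roman*)]
\item $I,J,K$ are isometries which satisfy the quaternion relations and commute with $h$. Moreover, $ID''\cA^0=D'\cA^0$.
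\item If $\alpha^*=-\alpha$ and $\psi^*=\psi$, then $L(\alpha+\psi)=\alpha^{0,1}+\psi^{1,0}$. If $c\in\cA^{0,1}$, then $Kc=c^*$.
\item $\sqrt2L$ is an isometry, $LI=JL$, and $LJ=-IL$.
\item $\Omega=-\omega_I+\I\omega_K$.
\end{enumerate}
\end{lemma}
\begin{proof}
The operator $I$ is a conjugate-linear isometry with square $-1$. Extend it to $(p,q)$-forms by $Ia=\I^{q-p}a^*$. Since $[\phi,a]^*=-[\phi^*,a^*]$, we have $ID''=\I D'I$. Thus $I$ preserves harmonic forms, and (i) follows. Statement (ii) follows from $Ka=-\I a^*\circ j$, and (iii) from the quaternion relations. The Hodge star of a one-form $\alpha$ is $-(\alpha\circ j)\wedge\omega^{n-1}/(n-1)!$. Hence $g(a,a')=-\Re\Omega(a,Ia')$. This gives the real part of (iv), and complex bilinearity gives the imaginary part.
\end{proof}

Note that $\sqrt2L=\beta^{-1}$. By (ii), the inverse of the twisting map is therefore a multiple of the map which takes a variation of the flat connection to the variation of the Higgs bundle. For $v\in T_sS$, set
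\begin{equation}\label{eq:vartheta}
c_v:=\phi\circ\mu_v\in\cA^{0,1},\qquad \vartheta_v:=L^{-1}h(c_v)\in\cH.
\end{equation}
By \eqref{eq:mu}, we have $\vartheta_{J_Sv}=I\vartheta_v$ and
\begin{equation}\label{eq:psij}
\Psi\circ\dot\jmath=-2\I c_v+2\I c_v^*.
\end{equation}

\begin{lemma}\label{lem:symmetry}
We have $D''c_v=0$, and $\Omega(D''\eta,c_v)=0$ for all $\eta\in\cA^0$. If $b\in\cA^1$ is $D''$-closed and $\psi=b^{1,0}$, then
\[
\Omega(\phi,\psi\circ\mu_v)=\Omega(\psi,c_v)=\Omega(h(b),c_v).
\]
\end{lemma}
\begin{proof}
The components of $\phi$ are holomorphic and commute, so $\dbar_Ac_v=0$ and $[\phi,c_v]=0$. The form $\Omega$ vanishes on pairs of $(0,1)$-forms. Hence $\Omega(D''\eta,c_v)=\Omega([\phi,\eta],c_v)$, which is zero by invariance of the trace. It follows that $\Omega(\psi,c_v)=\Omega(b,c_v)=\Omega(h(b),c_v)$.

Let $\sigma=\tr(\phi\wedge\psi)$. Since $\dbar_A\psi=-[\phi,b^{0,1}]$ and $[\phi,\phi]=0$, the two-form $\sigma$ is holomorphic, hence closed. Let $\delta$ be the degree zero derivation of the exterior algebra given on one-forms by $\alpha\mapsto\alpha\circ\mu_v$. As $\omega_s$ vanishes on $T^{0,1}X_s$, we have $\delta\omega=-\dot\omega^{0,2}$. Applying $\delta$ to $\sigma\wedge\omega^{n-1}=0$ gives
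\[
\int_F\delta\sigma\wedge\omega^{n-1}=(n-1)\int_F\sigma\wedge\dot\omega\wedge\omega^{n-2}=0,
\]
because $\dot\omega$ is exact. This says that $\Omega(c_v,\psi)+\Omega(\phi,\psi\circ\mu_v)=0$.
\end{proof}

\subsection{The circle action}
The connection $D_t=\D_A+e^{\I t}\phi+e^{-\I t}\phi^*$ is flat, and the same metric is harmonic for it. This defines an action $R_t$ of the circle on the set $S\times M$, over $S$. Let $r_t$ multiply $(p,q)$-forms by $e^{\I pt}$. It is unitary and satisfies $r_tD''=D_t''r_t$. Hence $r_th=h_tr_t$, where the subscript $t$ refers to $D_t$.

For a reductive subgroup $Z\leq G$, let $M_{(Z)}$ be the set of classes of reductive representations whose centralizer is conjugate to $Z$. By Luna \cite{Lun73}, these \emph{orbit types} form a finite partition of $M$ into locally closed subvarieties. We also use his slice theorem. If $\rho$ is reductive with centralizer $Z$, there is a $Z$-invariant locally closed affine subscheme $V\ni\rho$ such that $V\git Z\to M$ is \'etale and $G\times_ZV$ is the pullback of $\Hom(\Gamma,G)$ along this map.

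\begin{lemma}\label{lem:invariance}
$R_t$ preserves $S\times M_{(Z)}$ and $S\times W_\nu$ for all $Z$ and $\nu$.
\end{lemma}
\begin{proof}
The argument is that of the isosingularity theorem \cite[\S10]{Sim94b}. A flat endomorphism of the associated rank $r$ bundle is killed by $D'$ and $D''$ \cite[Lem.~1.2]{Sim92}. Thus a gauge transformation preserves $D$ if and only if it preserves $A$, $\phi$ and $\phi^*$. All the $D_t$ therefore have the same automorphism group $Z$.

Let $\Def_\rho$ be the functor of deformations of $\rho$ over local Artin algebras, modulo conjugations which are trivial on the closed point. The formal slice surjects onto $\Def_\rho$. So the $Z$-invariant natural transformations $\Def_\rho\to\mathbb A^1$ inject into $(\widehat{\mathcal O}_{V,\rho})^Z=\widehat{\mathcal O}_{M,[\rho]}$. Conversely, every element of this ring defines such a transformation. Hence $\Def_\rho$ with its $Z$-action determines $\widehat{\mathcal O}_{M,[\rho]}$.

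The functor $\Def_\rho$ is the deformation functor of the differential graded Lie algebra $(\cA^\bullet,D)$, and quasi-isomorphisms induce isomorphisms of deformation functors \cite{GM88}. The inclusions
\[
(\cA^\bullet,D)\longleftarrow(\ker D',D'')\longrightarrow(\cA^\bullet,D'')
\]
are $Z$-equivariant quasi-isomorphisms \cite[Lem.~2.2]{Sim92}, and $r_t$ identifies $(\cA^\bullet,D'')$ with $(\cA^\bullet,D''_t)$. The completed local rings of $M$ along a circle orbit are therefore isomorphic. They determine $\nu$, since reduction and formation of the singular locus commute with completion.
\end{proof}

\subsection{Dependence on parameters}
By a \emph{harmonic family} we mean a smooth family $(s,A,\Psi)$ on a fixed bundle with a fixed metric, such that $\D_A+\Psi$ is flat and the metric is harmonic on $X_s$.

\begin{lemma}\label{lem:families}
Let $N\subset M_{(Z)}$ be a locally closed complex submanifold.
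\begin{enumerate}[label=(\roman*)]
\item $T_yN$ is naturally a $J$-invariant subspace of $\cH^Z$. For a harmonic family over a curve in $S\times N$ with velocity $(v,w)$, we have $\dot D\in w+D\cA^0$.
\item Locally on $S\times N$ there is a harmonic family whose monodromy at $(s,y)$ has class $y$. The metric $g$ on $T_yN$ is smooth in $(s,y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In $G\times_ZV$, the closed orbits of type $Z$ form $G/Z\times V^Z$, and $V^Z$ embeds in $V\git Z$. Hence the reductive representations over $N$ form a locally closed submanifold $\widetilde N$ of $\Hom(\Gamma,G)$, locally isomorphic to $G/Z\times N$. Thus $T_yN$ is $T_\rho\widetilde N$ modulo coboundaries, which is a complex subspace of $H^1(\cA^\bullet,D)^Z$. This proves (i). It also gives local holomorphic lifts $y\mapsto\rho_y$ with centralizer exactly $Z$.

After conjugation we may assume $Z^*=Z$. The centralizer $H$ of $Z$ in $G$ is then stable under $*$ and contains every $\rho_y(\Gamma)$. The centralizer $Z\cap H$ of $\rho_y$ in $H$ is central in $H$. Let $\mathfrak c$ be the Hermitian part of its Lie algebra. Realize the $\rho_y$ by a smooth family of flat connections $D_y$ on one $H$-bundle, and fix a metric on it which is harmonic at $(s_0,y_0)$. For a Hermitian section $\zeta$ of its adjoint bundle, write $e^{-\zeta}D_ye^{\zeta}=\D_A+\Psi$. The harmonic equation is
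\[
\D_A(\Psi\circ j_s)\wedge\omega_s^{n-1}=0.
\]
Elements of $\mathfrak c$ are parallel for every $H$-connection. By Stokes' theorem, the left side therefore always has zero integral against $\mathfrak c$. Its linearization in $\zeta$ at $(s_0,y_0,0)$ is a nonzero constant multiple of $(D^*D\zeta)\,\omega^n$, and has kernel $\mathfrak c$. The implicit function theorem in H\"older spaces, applied to $\zeta\perp\mathfrak c$, and elliptic regularity give a smooth solution $\zeta(s,y)$. Extending the structure group to $G$ gives the harmonic family.

Finally, the kernel of $D^*D$ on $\cA^0$ has constant dimension $\dim Z$. Its Green operator $\mathsf G$ is therefore smooth in $(s,y)$. So is $w=\dot D-D\mathsf GD^*\dot D$, and hence so is $g$.
\end{proof}

Since $Z$ acts trivially on $T_yN$ and fixes $\phi$, the constructions below do not depend on the choice of harmonic metric. The next lemma makes no assumption on the orbit type.

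\begin{lemma}\label{lem:compact}
$E$ is continuous on $S\times M$. Let $u$ be a regular function on $M$ and let $Q\subset S\times M$ be compact. Then there is a constant $C$ such that $|\D u(w)|\leq C\|w\|_{L^2}$ at every point of $Q$ and for every $w\in\cH$.
\end{lemma}
\begin{proof}
The Kempf--Ness set consists of points with closed orbit and maps properly onto $M$ \cite{Nee85}. So the points of $Q$ are represented by a compact set of reductive representations. A fixed partition of unity gives Hermitian metrics of bounded energy on the associated flat vector bundles. Hence $E$ is bounded on $Q$.

The Bochner inequality and the elliptic estimates of \cite{ES64} now bound all derivatives of the equivariant harmonic maps. Conjugate so that these maps send a base point to the origin of the symmetric space. The representations then stay in a compact set, and the maps are precompact in $C^\infty_{\mathrm{loc}}$. Every limit is an equivariant harmonic map. This proves that $E$ is continuous.

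In flat trivializations over a fixed finite cover of $F$, the Laplacians on $\cA^1$ are uniformly elliptic with uniformly bounded coefficients. Thus $\|w\|_{C^0}\leq C\|w\|_{L^2}$ for $w\in\cH$. The variation of the monodromy of each generator of $\Gamma$ is given by integrating $w$ along a fixed loop, so it is bounded by $C\|w\|_{C^0}$. Since $u$ is a regular function of these monodromies, the estimate follows.
\end{proof}

\section{Submanifolds of constant orbit type}\label{sec:constant}
In this section $N\subset M_{(Z)}$ is a locally closed complex submanifold which is \emph{locally invariant}. This means that each point of $S\times N$ has a neighborhood which $R_t$ maps into $S\times N$ for all small $t$. By Lemma \ref{lem:families}, these local maps are smooth. The symbols $\D_N$ and $\grad$ refer to the fiber directions.

\subsection{The hyperk\"ahler structure}
\begin{lemma}\label{lem:variation}
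Consider a harmonic family over a curve in $S\times N$ with velocity $(v,w)$. Set $a=\dot A+\dot\Psi$ and $b=\dot A^{0,1}+\dot\phi^{1,0}$. Then
\[
\dot\phi^{0,1}=-c_v,\qquad b=La+Kc_v,\qquad h(b)=L(w+K\vartheta_v).
\]
If $v=0$, then $b\in Lw+D''\cA^0$.
\end{lemma}
\begin{proof}
Differentiate $\phi=\frac12(\Psi-\I\Psi\circ j)$ and use \eqref{eq:psij}. This gives $\dot\phi=\dot\Psi^{1,0}-c_v+c_v^*$. The three formulas follow from Lemma \ref{lem:linear} and $h(a)=w$. If $v=0$, differentiating \eqref{eq:higgs} gives $D''b=0$.
\end{proof}

\begin{lemma}\label{lem:tangent}
$T_yN$ is invariant under $I$, $J$ and $K$, and it contains $\vartheta_v$ for every $v$. The connection
\[
\nabla^0_v:=\nabla_v-K\vartheta_v
\]
on $S\times N$ is invariant under $R_t$, and
\begin{equation}\label{eq:rotated}
(R_t^*\nabla)_v=\nabla^0_v+Ke^{2tI}\vartheta_v.
\end{equation}
\end{lemma}
\begin{proof}
Let $\varrho_t=L^{-1}r_tL:\cH\to\cH_t$. Checking on each type of form gives $r_t^{-1}Ir_t=e^{-tJ}I$. By Lemma \ref{lem:linear}(iii),
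\[
\varrho_t^{-1}I\varrho_t=I,\qquad \varrho_t^{-1}J\varrho_t=Je^{tI},\qquad \varrho_t^{-1}K\varrho_t=Ke^{tI}.
\]
Rotating a harmonic family by a fixed angle $t$ replaces $b$ by $r_tb$ and $c_v$ by $e^{\I t}c_v=r_te^{tJ}c_v$. Hence it replaces $\vartheta_v$ by $\vartheta_{v,t}=\varrho_te^{tI}\vartheta_v$. Write $\D R_t(v,w)=(v,w_t)$. Lemma \ref{lem:variation}, applied to both families, gives
\begin{equation}\label{eq:dR1}
w_t+K\vartheta_{v,t}=\varrho_t(w+K\vartheta_v),
\end{equation}
that is,
\begin{equation}\label{eq:dR2}
w_t=\varrho_t\bigl(w+K(1-e^{2tI})\vartheta_v\bigr).
\end{equation}

Take $t\neq0$ small. For $v=0$, we see that $\varrho_t$ maps $T_yN$ into the tangent space of $N$ at the rotated point, and hence onto it. That space is $J$-invariant. So $T_yN$ is invariant under $Je^{tI}$ as well as $J$, and thus under $I$. For $w=0$, we now get $K(1-e^{2tI})\vartheta_v\in T_yN$, so $\vartheta_v\in T_yN$. The invariance of $\nabla^0$ follows from \eqref{eq:dR1}. Solving $w_t=0$ in \eqref{eq:dR2} gives \eqref{eq:rotated}.
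\end{proof}

\begin{lemma}\label{lem:energy}
Let $q_v:=\I\Omega(\phi,c_v)$. Then
\begin{gather}
\D E(v,w)=2g(\Psi,w)+4\Re q_v,\qquad \D_Nq_v(w)=2\I\Omega(Lw,c_v),\label{eq:dE}\\
\grad(\nabla_vE)=4K\vartheta_v.\label{eq:grad}
\end{gather}
\end{lemma}
\begin{proof}
Differentiate $E=-\Omega(\Psi,\Psi\circ j)$. The variation of $\Psi$ contributes $2g(\Psi,\dot\Psi)=2g(\Psi,a)$, which equals $2g(\Psi,w)$ because $D^*\Psi=0$. The variation of $\omega$ contributes nothing, because $\tr(\Psi\wedge(\Psi\circ j))$ is closed by \eqref{eq:higgs} and $\dot\omega$ is exact. By \eqref{eq:psij}, the variation of $j$ contributes $2\I\Omega(\phi,c_v)-2\I\Omega(\phi^*,c_v^*)=4\Re q_v$.

Along a vertical vector $w$ we have $\dot\phi=b^{1,0}$, $D''b=0$ and $h(b)=Lw$. Lemma \ref{lem:symmetry} therefore gives the formula for $\D_Nq_v$. Finally, by Lemma \ref{lem:linear},
\[
\D_N(\nabla_vE)(w)=-8\omega_K(Lw,c_v)=-8g(KLw,L\vartheta_v)=4g(w,K\vartheta_v).\qedhere
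\]
\end{proof}

\begin{proposition}\label{prop:hk}
For each $s$, $(N,g,I,J,K)$ is hyperk\"ahler. The form $\Omega$ is a $J$-holomorphic symplectic form on $N$ which is independent of $s$. The form $\tilde\omega=\I\partial\dbar E$ on the product $S\times N$ restricts to $\omega_J$ on the fibers, and the $\tilde\omega$-horizontal lift of $v$ is
\begin{equation}\label{eq:symplectic}
\nabla_v-2(1+K)\vartheta_v.
\end{equation}
\end{proposition}
\begin{proof}
Let $w_1,w_2$ be vertical vectors, with variations $a_1,a_2$ and $b_1,b_2$. By Stokes' theorem, $\Omega(w_1,w_2)=\Omega(a_1,a_2)$, and this number depends only on the cohomology classes of $a_1$, $a_2$ and $\omega$. So $\Omega|_N$ is independent of $s$. It is the pullback of a constant form on the affine space of connections, so it is closed. It is also $J$-bilinear, hence holomorphic. By Lemma \ref{lem:linear}(iv), $\omega_I$ and $\omega_K$ are closed, $\Omega$ is nondegenerate, and $I$ is smooth in $(s,y)$. By \eqref{eq:grad}, $\vartheta$ is smooth.

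Use the convention $\D\D^c=2\I\partial\dbar$. By \eqref{eq:dE} and $D^*\Psi=0$,
\[
\D^cE(w)=-\D E(Jw)=-2g(\Psi,Ja)=-2g(\Psi,\I\dot A).
\]
Therefore
\[
\tilde\omega(w_1,w_2)=g(\dot\Psi_2,\I\dot A_1)-g(\dot\Psi_1,\I\dot A_2)=g(Ja_1,a_2)=-2g(Ib_1,b_2).
\]
We have $Ib_1\in ILw_1+D'\cA^0$ and $b_2\in Lw_2+D''\cA^0$. By orthogonality, the last expression equals $-2g(ILw_1,Lw_2)=\omega_J(w_1,w_2)$. The three forms $\omega_I,\omega_J,\omega_K$ are thus closed, and the metric is hyperk\"ahler by \cite[Lem.~6.8]{Hit87}.

Extend $v$ and $w$ as constant vector fields in holomorphic coordinates on $S$ and $N$. By \eqref{eq:grad},
\begin{align*}
2\tilde\omega(\nabla_v,w)&=-(Jw)(\nabla_vE)+w(\nabla_{J_Sv}E)\\
&=-4g(Jw,K\vartheta_v)+4g(w,KI\vartheta_v)=4\omega_J\bigl((1+K)\vartheta_v,w\bigr).
\end{align*}
This proves \eqref{eq:symplectic}.
\end{proof}

\subsection{The Higgs field}
Let $\mathbf I$ be the almost complex structure on $S\times N$ which is $I$ on vertical vectors and $J_S$ on $\nabla^0$-horizontal vectors. In this subsection we complexify $TN$, so the scalar $\I$ acting on tangent vectors is distinct from $J$. Let $\theta$ be the restriction to $T^{1,0}S$ of the complexification of $\vartheta$. For holomorphic coordinates $s^k$ on $S$, write $\theta_k=\theta(\partial_k)$ and $E_k=\nabla_kE$. Then $I\theta_k=\I\theta_k$.

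\begin{proposition}\label{prop:higgs}
$\mathbf I$ is integrable, and $\theta$ is a Higgs field for it. Conditions \textup{(H1)} and \textup{(H2)} hold, and
\begin{equation}\label{eq:levi}
\nabla_{\bar l}\nabla_kE=4g(\theta_k,\bar\theta_l).
\end{equation}
\end{proposition}
\begin{proof}
We follow the method of \cite[\S\S3--5]{Hit26}. The fiberwise form $\Omega_I=\omega_J+\I\omega_K$ is holomorphic symplectic for $I$. Its kernel consists of the vertical $(0,1)$-vectors. By \eqref{eq:grad},
\begin{equation}\label{eq:ham}
\D_NE_k=4g(K\theta_k,\cdot)=4\I\,\iota_{K\theta_k}\omega_I=-2\I\,\iota_{\theta_k}\Omega_I.
\end{equation}
Since $\nabla$ preserves $\omega_I$, it follows that $\nabla^0$ preserves $\omega_I$. Next, $\nabla$ preserves $\omega_K$, and $\omega_J=\frac12\D_N\D_N^cE$. Hence $\mathcal L_{\nabla_{\bar l}}\Omega_I=\frac12\D_N\D^c_NE_{\bar l}$. The quaternion relations give
\[
\tfrac12\D_N^cE_{\bar l}=-2g(K\bar\theta_l,J\cdot)=-2\I\,g(\bar\theta_l,\cdot)=\iota_{K\bar\theta_l}\Omega_I.
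\]
As $\nabla^0_{\bar l}=\nabla_{\bar l}-K\bar\theta_l$, we obtain
\begin{equation}\label{eq:OmegaI}
\mathcal L_{\nabla^0_{\bar l}}\Omega_I=0.
\end{equation}
In particular, the bracket with $\nabla^0_{\bar l}$ preserves vertical $(0,1)$-fields.

The connection \eqref{eq:rotated} is flat for all small $t$. Its horizontal fields are $\nabla^0_k+e^{2\I t}K\theta_k$ and their conjugates. Comparing coefficients of the powers of $e^{2\I t}$ in their brackets gives
\[
[\nabla^0_{\bar k},\nabla^0_{\bar l}]=0,\qquad [\nabla^0_{\bar l},K\theta_k]=0.
\]
The first identity, together with \eqref{eq:OmegaI} and the integrability of $I$, shows that $\mathbf I$ is integrable.

Contract the second identity with $\omega_I$ and use \eqref{eq:ham}. This shows that $\nabla^0_{\bar l}E_k$ is locally constant on the fibers. On the other hand, $E_k=2q_v$ for $v=\partial/\partial(\Re s^k)$, and $q_v$ is quadratic in $\phi$. So $R_t^*E_k=e^{2\I t}E_k$. Since $\nabla^0$ is invariant, $R_t^*$ also multiplies $\nabla^0_{\bar l}E_k$ by $e^{2\I t}$. Hence $\nabla^0_{\bar l}E_k=0$. By \eqref{eq:ham}, this is \eqref{eq:levi}.

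Let $U$ be $\nabla^0_{\bar l}$ or a vertical $(0,1)$-field. We now know that $\mathcal L_U\Omega_I=0$ and $UE_k=0$. By \eqref{eq:ham}, $[U,\theta_k]$ lies in the kernel of $\Omega_I$. Thus $\theta_k$ is holomorphic. By \eqref{eq:dE} and Lemma \ref{lem:symmetry} applied to $b=c_{v'}$,
\[
\D_Nq_v(\vartheta_{v'})=2\I\Omega(h(c_{v'}),c_v)=0.
\]
So the Hamiltonians $E_k$ Poisson commute for $\Omega_I$, and $[\theta_k,\theta_l]=0$.

Finally, $\nabla^0_{\bar l}=\nabla_{\bar l}+JI\bar\theta_l=\nabla_{\bar l}-\I J\bar\theta_l$, which is (H1). Since $2(1+K)=2\sqrt2\beta^{-1}$, the connection in (H2) is \eqref{eq:symplectic}. It preserves $\omega_J$ by Cartan's formula, because $\tilde\omega$ is closed.
\end{proof}

\subsection{Holomorphic families}
The next result justifies calling $\mathbf I$ the Dolbeault complex structure and $\theta$ the nonabelian Kodaira--Spencer map.

\begin{proposition}\label{prop:modular}
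Let $\gamma:\Delta\to S\times N$ be a smooth disc whose projection to $S$ is holomorphic, and let $(A,\Psi)$ be a harmonic family over it. Then $\gamma$ is $\mathbf I$-holomorphic if and only if the operators $\dbar_A$ extend to a holomorphic structure on the bundle over $X\times_S\Delta$ for which $\phi$ is a holomorphic relative one-form. The deformation class of the vertical vector $\vartheta_v$ in $H^1(\cA^\bullet,D'')$ is $[\phi\circ\mu_v]$.
\end{proposition}
\begin{proof}
Let $z=x_1+\I x_2$ be the coordinate on $\Delta$. On $X\times_S\Delta=F\times\Delta$, the field $\partial_{\bar z}$ has type $(0,1)$. Since $\mu$ is holomorphic, the vertical $(0,1)$-bundle has local frames $\bar e_m$ commuting with $\partial_{\bar z}$. By Lemma \ref{lem:variation} and \eqref{eq:mu}, $\partial_{\bar z}\phi$ has type $(1,0)$. Set
\[
b_{\bar z}:=(\partial_{\bar z}A)^{0,1}+\partial_{\bar z}\phi=\tfrac12\bigl(b(\partial_{x_1})+Jb(\partial_{x_2})\bigr).
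\]
An extension of the operators $\dbar_A$ is given by $\partial_{\bar z}+\zeta$, with $\zeta(z)\in\cA^0$. It is integrable if and only if $(\partial_{\bar z}A)^{0,1}=\dbar_A\zeta$. The form $\phi$ is then holomorphic if and only if $\partial_{\bar z}\phi=[\phi,\zeta]$. Together these conditions say that $b_{\bar z}=D''\zeta$.

Apply $\partial_{\bar z}$ to the equations $F_A(\bar e_m,\bar e_{m'})=0$, $\iota_{\bar e_m}\D_A\phi=0$ and $[\phi,\phi]=0$. This gives $D''b_{\bar z}=0$. The Green operator on $\cA^0$ is smooth in $z$, so a smooth $\zeta$ exists if and only if $h(b_{\bar z})=0$. By Lemma \ref{lem:variation}, $h(b)$ is the image under $L$ of the $\nabla^0$-vertical part of the velocity. Since $LI=JL$, the condition $h(b_{\bar z})=0$ is the Cauchy--Riemann equation for $\gamma$. The last statement follows from $L\vartheta_v=h(c_v)$.
\end{proof}

\section{Regularity of the energy}\label{sec:reg}
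Let $W\subset M$ be a connected smooth locally closed subvariety of dimension $d$, such that $S\times W$ is invariant under $R_t$. We no longer assume that the orbit type is constant.

\begin{lemma}\label{lem:codim}
Let $W^\circ$ be the intersection of $W$ with its generic orbit type. Then $W^\circ$ is Zariski open in $W$, $S\times W^\circ$ is invariant, $d$ is even, and $\Sigma:=W\setminus W^\circ$ has codimension at least two.
\end{lemma}
\begin{proof}
For any $Z$, let $N$ be the smooth locus of the reduced variety $W\cap M_{(Z)}$. By Lemma \ref{lem:invariance}, $S\times(W\cap M_{(Z)})$ is invariant. It contains $S\times N$ as an open subset, and the action map $\RR\times S\times N\to S\times M$ is continuous by Lemma \ref{lem:families}. So $N$ is locally invariant. By Lemma \ref{lem:tangent}, its components have even complex dimension. Thus all irreducible components of all the $W\cap M_{(Z)}$ have even dimension. Exactly one of these finitely many locally closed sets is dense in $W$, and it is open. The lemma follows.
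\end{proof}

Locally, the $\varepsilon$-neighborhood of $\Sigma$ has volume $O(\varepsilon^4)$. There are therefore cutoff functions which vanish near $\Sigma$, tend to $1$ off $\Sigma$, and whose first and second derivatives tend to zero in $L^1$. This gives the following removability statement.
\begin{enumerate}[label=(R)]
\item Let $P$ be a linear differential operator of order at most two with smooth coefficients on an open subset of $W$. If $u$ is smooth off $\Sigma$, and $u$ and $u':=Pu$ are bounded there, then $Pu=u'$ holds across $\Sigma$ in the sense of distributions. The same is true for $S\times\Sigma\subset S\times W$.
\end{enumerate}

\begin{proposition}\label{prop:regularity}
$E$ is real analytic on $S\times W$ and strictly plurisubharmonic on each fiber.
\end{proposition}
\begin{proof}
Section \ref{sec:constant} applies to $N=W^\circ$. Near a given point of $W$, choose regular functions $y^1,\dots,y^d$ on $M$ which identify a neighborhood in $W$ with a ball $B$. All bounds below are uniform on compact subsets of $S\times B$, although at first they are known only off $S\times\Sigma$.

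\emph{Step 1: the complex Hessian.} On a hyperk\"ahler manifold, $\omega_J^d$ is a universal multiple of $\Omega^{d/2}\wedge\bar\Omega^{d/2}$. By Proposition \ref{prop:hk}, the complex Hessian of $E$ in the variables $y$ satisfies
\begin{equation}\label{eq:MA}
\det(E_{a\bar b})=|\chi|^2\quad\text{on }S\times(B\setminus\Sigma),
\end{equation}
where $\chi$ is holomorphic, nowhere zero and independent of $s$. By Lemma \ref{lem:codim} and Hartogs' theorem, both $\chi$ and $1/\chi$ extend to $B$. By Lemma \ref{lem:compact}, the forms $\D y^a$ are bounded with respect to $g$. This is a positive lower bound for $(E_{a\bar b})$. Combined with \eqref{eq:MA}, it gives
\begin{equation}\label{eq:bounds}
C^{-1}\leq(E_{a\bar b})\leq C.
\end{equation}

\emph{Step 2: regularity along the fibers.} The function $E$ is continuous by Lemma \ref{lem:compact}. By \eqref{eq:bounds} and (R), the Euclidean Laplacian of $E(s,\cdot)$ is locally bounded on $B$. Hence $E(s,\cdot)\in W^{2,p}_{\mathrm{loc}}$ for all $p<\infty$.

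Following \cite{Wan11}, where the idea is credited to Savin, we replace \eqref{eq:MA} by a uniformly elliptic equation. Let $\mathcal P$ be the set of Hermitian matrices $P$ with $\det P=1$ and $C^{-2}\leq P\leq C^2$. By \eqref{eq:bounds} and the inequality of arithmetic and geometric means,
\[
\min_{P\in\mathcal P}\tr\bigl(P\cdot(E_{a\bar b})\bigr)=d\,|\chi|^{2/d}
\]
almost everywhere. The left side is a concave, uniformly elliptic function of the real Hessian. A $W^{2,p}$ solution with $p>2d$ is a viscosity solution \cite{Lio83}. Viscosity solutions of such an equation with smooth right side satisfy interior $C^{2,\alpha}$ estimates \cite[Ths.~6.6 and 8.1]{CC95}. Schauder theory for \eqref{eq:MA} now shows that $E(s,\cdot)$ is smooth on $B$, with all derivatives $\partial_y^\gamma E$ bounded. In particular, \eqref{eq:bounds} holds on $\Sigma$ as well.

\emph{Step 3: one derivative along the base.} Let $x_1,x_2,\dots$ be the real and imaginary parts of the $s^k$. By \eqref{eq:dE}, $|\partial_{x_m}E|\leq CE$ off $S\times\Sigma$. Differentiating \eqref{eq:MA} gives
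\[
E^{\bar ba}(\partial_{x_m}E)_{a\bar b}=0\quad\text{on }B\setminus\Sigma,
\]
where $(E^{\bar ba})$ is the inverse matrix. By Step 2 and (R), this elliptic equation holds on $B$ for each $s$. Hence all the functions $\partial_y^\gamma\partial_{x_m}E$ are bounded.

\emph{Step 4: higher derivatives along the base.} By \eqref{eq:grad}, the trace of \eqref{eq:levi} reads
\begin{equation}\label{eq:base}
\sum_m\partial_{x_m}^2E=\frac14\sum_m|\grad\partial_{x_m}E|^2.
\end{equation}
The right side is a polynomial in the $E^{\bar ba}$ and the first $y$-derivatives of the $\partial_{x_m}E$. Let $(\mathrm B_\tau)$ be the following assertion: for every $\gamma$, the functions $\partial_y^\gamma E(\cdot,y)$ on $S$, for $y\notin\Sigma$, are locally uniformly bounded in $C^\tau$. Steps 2 and 3 give $(\mathrm B_1)$.

Apply $\partial_y^\gamma$ to \eqref{eq:base}, and regard the result as a Poisson equation on $S$ for each fixed $y\notin\Sigma$. Under $(\mathrm B_1)$ its right side is bounded, so $(\mathrm B_{3/2})$ holds. Under $(\mathrm B_\tau)$, with $\tau>1$ not an integer, its right side is bounded in $C^{\tau-1}$. The Schauder estimates then give $(\mathrm B_{\tau+1})$. Thus every derivative of $E$ is bounded off $S\times\Sigma$. A generic segment misses $S\times\Sigma$, so every derivative is locally Lipschitz and extends. Since $E$ is continuous, it is smooth on $S\times B$.

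\emph{Step 5: analyticity.} For every constant $\Lambda$, the function $E$ solves the real analytic equation
\[
\Lambda\log\frac{\det(E_{a\bar b})}{|\chi|^2}+\sum_m\partial_{x_m}^2E-\frac14\sum_m|\grad\partial_{x_m}E|^2=0.
\]
On a covector $(\xi,\eta)$ of $S\times B$, the symbol of the linearization is at least $|\xi|^2+c\Lambda|\eta|^2-C(|\xi||\eta|+|\eta|^2)$, with $c>0$. For large $\Lambda$ the equation is therefore elliptic near the given point. Smooth solutions of analytic elliptic equations are analytic \cite{Mor58}.
\end{proof}

\section{Variation of nonabelian Hodge structure}
\subsection{Polarized families}
We return to an arbitrary base. Call $\cW\subset M_{\B}(X/S,G)$ an \emph{invariant subbundle} if it is preserved by the circle action and is, locally over $S$, the product of the base with a smooth locally closed subvariety of $M$. Let $\cW^\circ$ be the dense open subset given by Lemma \ref{lem:codim} in each component of the fiber. The components are invariant because circle orbits are connected.

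\begin{theorem}\label{thm:main}
Let $f:X\to S$ be a polarized family and $G$ a complex reductive group. Each $\cW_\nu$ is an invariant subbundle. On any invariant subbundle $\cW$, the energy is real analytic. The Hitchin metric $g$, the Dolbeault structure $\mathbf I$ and the nonabelian Kodaira--Spencer map $\theta$ extend real analytically from $\cW^\circ$ to a fiberwise hyperk\"ahler metric, a structure of holomorphic fibration and a Higgs field on $\cW$. The metric $g$ is $\beta$-twisted harmonic, and $\I\partial\dbar E$ induces both $\omega_J$ and the connection in \textup{(H2)}.
\end{theorem}
\begin{proof}
The first statement is Lemma \ref{lem:invariance}, and the second is Proposition \ref{prop:regularity}. Work locally on $S$. The form $\Omega$ is independent of $s$ and extends holomorphically across $\Sigma$ by Hartogs' theorem. By Section \ref{sec:constant}, on $\cW^\circ$ we have
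\[
\omega_J=\I\partial\dbar E|_{\text{fiber}},\qquad \omega_I=-\Re\Omega,\qquad \vartheta_v=-\tfrac14K\grad(\nabla_vE),\qquad \nabla_v^0=\nabla_v-K\vartheta_v.
\]
By Proposition \ref{prop:regularity}, these formulas define successively a metric $g$ and tensors $I$, $\vartheta$ and $\mathbf I$ on all of $\cW$, and all of them are real analytic. They involve only $E$, $\Omega$ and the flat holomorphic structure, so they glue over $S$. The conclusions of Propositions \ref{prop:hk} and \ref{prop:higgs} are differential identities among these tensors. They hold on the dense subset $\cW^\circ$, hence on $\cW$.
\end{proof}

Every point of $M$ lies in a stratum, so the theorem gives information on every isomonodromic leaf.

\begin{corollary}\label{cor:levi}
For every reductive $\rho$, the locally defined function $E_\rho=E(\cdot,[\rho])$ on $S$ is real analytic, and
\[
\partial\dbar E_\rho(v^{1,0},v^{0,1})=4\|h(\phi\circ\mu_v)\|_{L^2}^2 .
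\]
\end{corollary}
\begin{proof}
Let $Z$ be the centralizer of $\rho$. By the slice theorem, the formal germ of $M_{(Z)}$ at $[\rho]$ is the reduction of that of $V^Z$. The latter is a hull of the deformation functor of $((\cA^\bullet)^Z,D)$. The quasi-isomorphisms in Lemma \ref{lem:invariance} restrict to $Z$-invariants. Hence the circle also preserves the strata of $M_{(Z)}$ defined by its iterated singular loci. Let $N$ be the one containing $[\rho]$. Theorem \ref{thm:main} gives analyticity. The formula is \eqref{eq:levi} for $N$, since $g(\theta(v^{1,0}),\overline{\theta(v^{1,0})})=\frac12|\vartheta_v|^2=\|h(c_v)\|_{L^2}^2$.
\end{proof}

\begin{remark}
Plurisubharmonicity of the energy is due to Toledo \cite{Tol12} for curves, and to Huang \cite{Hua21} for smooth families of pluriharmonic maps on polarized families. For curves, the kernel of the Levi form was determined in \cite{Tos23}; see also \cite[\S4]{Hit26}.
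\end{remark}

\subsection{Projective families}
Let $f:X\to S$ be a smooth projective morphism with connected fibers over a smooth variety, polarized by a relatively ample line bundle. Let $G$ be connected reductive. The space $M_{\Dol}(X/S,G)$ parametrizes polystable Higgs bundles with vanishing rational characteristic classes. We use the following results of Simpson.
\begin{enumerate}[label=(S\arabic*)]
\item $M_{\dR}(X/S,G)$ is analytically isomorphic to $M_{\B}(X/S,G)$, compatibly with the Gauss--Manin connections \cite[\S8 and Th.~9.11]{Sim94b}.
\item The nonabelian Hodge correspondence $\mathsf H:M_{\B}(X/S,G)\to M_{\Dol}(X/S,G)$ is a homeomorphism over $S$ \cite[Th.~7.18 and Lem.~9.14]{Sim94b}.
\item The completed local rings of $M_{\dR}(X_s,G)$ and $M_{\Dol}(X_s,G)$ at corresponding points are isomorphic \cite[\S10]{Sim94b}.
\item A holomorphic family of such Higgs bundles, over a complex manifold mapping to $S$, has a holomorphic classifying map to $M_{\Dol}(X/S,G)$ \cite[\S5]{Sim94a}, \cite[\S9]{Sim94b}.
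\end{enumerate}
By (S3), $\mathsf H(\cW_\nu)$ is the union over $s$ of the $\nu$-th strata of the $M_{\Dol}(X_s,G)$. In particular, the agreement of the two smooth loci, which is left open in \cite[\S6.4]{LS26a}, already follows from Simpson's work.

At a Higgs bundle over $X_s$, the map $\theta_{\KS}$ of \cite{FS25} is the composite
\[
T_sS\longrightarrow H^1(X_s,TX_s)\xrightarrow{\ \phi\ }H^1(\cA^\bullet,D'')\longrightarrow TM_{\Dol}(X_s,G).
\]
It reglues the Higgs bundle by $1+\varepsilon\phi(\kappa_{ab})$, where $\kappa_{ab}$ is a Kodaira--Spencer cocycle. This operation is functorial in families. It therefore defines holomorphic vertical vector fields on the whole moduli space, with values in the Zariski tangent spaces. With our convention for $\mu_v$, the sign is that of the residue of $\nabla_{\GM}$. Indeed, if the flat connection $\D_A+\lambda^{-1}\phi+\lambda\phi^*$ is kept fixed, the variation of its restriction to $T^{0,1}X_s$ has polar part $\lambda^{-1}c_v$.

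\begin{theorem}\label{thm:projective}
For every $\nu$, $\mathsf H(\cW_\nu)$ is a locally closed complex submanifold of $M_{\Dol}(X/S,G)$, smooth over $S$. The map $\mathsf H:(\cW_\nu,\mathbf I)\to\mathsf H(\cW_\nu)$ is biholomorphic and takes $\theta$ to $\theta_{\KS}$. Consequently, $\mathsf H$ is a real analytic isomorphism on each stratum, and $(\cW_\nu,\nabla_{\GM};\mathsf H(\cW_\nu),\theta_{\KS})$ is a nonlinear harmonic bundle.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:modular} and (S4), the continuous map $\mathsf H$ is holomorphic on every holomorphic disc in $(\cW_\nu^\circ,\mathbf I)$. So it is holomorphic on $\cW_\nu^\circ$. Applying (R) to the Cauchy--Riemann operator of $\mathbf I$, we see that it is holomorphic on $\cW_\nu$.

By (S2) and (S3), $\mathsf H$ maps each fiber of $\cW_\nu$ homeomorphically onto a complex manifold. A holomorphic homeomorphism of complex manifolds is biholomorphic. Hence $\D\mathsf H$ is injective on vertical vectors. Since $\mathsf H$ commutes with the projections to $S$, it is an immersion. By (S2), it is a homeomorphism onto a locally closed subset, so it is an embedding.

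By Proposition \ref{prop:modular}, $\D\mathsf H(\theta)=\theta_{\KS}$ on $\cW_\nu^\circ$, and hence everywhere by continuity. The tensor $\mathbf I$ is real analytic, so $\mathbf I$-holomorphic functions are real analytic on $\cW_\nu$. The last statement now follows from (S1) and Theorem \ref{thm:main}.
\end{proof}

The structure restricts to any open flat subbundle. In particular, the theorem applies to the locus where the moduli schemes themselves are smooth, and to its irreducible part.

\subsection{Unpolarized families}
Let $n\geq2$ and $F=\RR^{2n}/\ZZ^{2n}$. Let $S$ be a nonempty open subset of the manifold of linear complex structures on $\RR^{2n}$, let $X\to S$ be the corresponding family of tori, and let $G=\CC^*$. Let $V=H^1(F,\RR)$ be the space of constant real one-forms. Then
\[
M=(V\otimes\CC)/2\pi\I H^1(F,\ZZ),\qquad M_{\Dol}(X/S,\CC^*)=\operatorname{Pic}^0(X/S)\times_Sf_*\Omega^1_{X/S}.
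\]
We identify the two fibrations by the nonabelian Hodge correspondence. The constant metric is harmonic for $\D+\I x+\psi$, where $x,\psi\in V$. The tensors $I$, $J$ and $\vartheta$ are given by the formulas of Section \ref{sec:prelim} on constant forms, and do not involve a K\"ahler class.

\begin{proposition}\label{prop:tori}
For this family, there is no fiberwise metric $g$, K\"ahler for $I$ and $J$, and no twisting map $\beta'$, for which the twisted Simpson mechanism relates $\nabla_{\GM}$ to $\theta_{\KS}$.
\end{proposition}
\begin{proof}
Suppose that they exist. Whatever the reference operators, the mechanism of \cite[\S6.1]{LS26a} requires the connection $\nabla_v-Y_v$ to preserve $\omega_J$, where $Y_v=2|J-I|_g\,\beta'^{-1}\vartheta_v$. Thus
\begin{equation}\label{eq:tori}
\dot\omega_J=\D(\iota_{Y_v}\omega_J)
\end{equation}
on the fiber. The subspace $V\subset V\otimes\CC$ is $I$-invariant, with $I\psi=\psi\circ j$. Let $T=\dot I|_V$. It anticommutes with $I$, so $\ker T$ is $I$-invariant. By \eqref{eq:psij}, $\vartheta_v$ vanishes at $\I x+\psi$ whenever $\psi\in\ker T$, and so does $Y_v$. By \eqref{eq:tori}, $\dot\omega_J$ pulls back to zero on $\I V\oplus\ker T$.

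Let $g^0_s$ be the inner product on $V$ induced by $g$ at the trivial character. At that point, $\omega_J(\I x,\psi)=-g^0(x,\psi)$. Hence $\dot g^0(V,\ker T)=0$. Now differentiate
\[
g^0(Ix,\psi)+g^0(x,I\psi)=0
\]
for fixed $x\in V$ and $\psi\in\ker T$. We obtain $g^0(Tx,\psi)=0$. So the image of $T$ is orthogonal to its kernel.

As $v$ varies, $T$ runs through all conjugate-linear endomorphisms of $(V,I)\cong\CC^n$. The choice $T(z_1,\dots,z_n)=(\bar z_2,0,\dots,0)$ has $T\neq0$ and $T^2=0$. This is a contradiction.
\end{proof}

\end{document}
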